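# Proof of the Condition for Wave Chaos in Rectangular Billiards with a Small Scatterer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a scatterer of finite size and arbitrary shape, small compared with the wavelength, produces level repulsion in a rectangular billiard. After an average over an arbitrarily narrow range of parameters, the levels near a high energy $X$ repel if and only if $\ln(a^2X)$ stays bounded, where $a$ is the scattering length. In this window the fraction of spacings below $s$ is $O(s^{3/2}\ln^4 s)$ for a scatterer at a generic position. It is $O(s^2\ln^2 s)$ for the symmetric states of a central scatterer. Outside the window it is asymptotic to $s$. No Poisson hypothesis is made on the unperturbed levels. The same bounds hold for Šeba's pointlike scatterer at strong coupling. The main new ingredient is the three-level correlation of the empty rectangle.

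## I. INTRODUCTION

A rectangular billiard is integrable, and its levels are expected to be as uncorrelated as Poisson points [1]. Šeba [2] observed numerically that one pointlike scatterer makes the levels repel, although it leaves almost every classical trajectory unchanged. This effect is called wave chaos. Shigehara [3] found that it needs *strong coupling*, that is, a coupling constant matched to the logarithm of the energy.

Shigehara and Cheon [4] carried this over to a potential of constant height $V$ on a small area $\Omega$. In the units $\hbar=2M=1$, used throughout, they predicted wave chaos at energies $E$ well below $1/\Omega$ when

$$
\left|\frac{4\pi}{V\Omega}-\ln(\Omega E)\right|\ \text{is at most of order one}. \tag{1}
$$

The scatterer should thus be weakly attractive. Their argument truncates the basis by hand and takes the inflection points of the secular function as the sign of chaos. It is supported by numerics, but it does not determine the level statistics.

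Bogomolny, Gerland, Giraud and Schmit [5] later computed the statistics for a pointlike scatterer, assuming that the unperturbed levels are Poisson points. That assumption is still unproved. Rahav and Fishman [6] treated finite scatterers semiclassically. The rigorous passage from small to pointlike scatterers is known at fixed energy [7].

Rudnick and Ueberschär [8] proved that a pointlike scatterer of fixed strength does not change the spacing distribution of a two-dimensional torus. Repulsion has been proved on the cubic three-dimensional torus, whose unperturbed levels are integers, by Kurlberg [9] and in sharp form by Lutsko [10]. We know of no proof of repulsion in the two-dimensional problem.

The obstacle is that three close unperturbed levels force a small perturbed spacing, so three-level correlations must be controlled. The two-level correlation is known [11,12]. Aistleitner, Blomer and Radziwiłł [13] obtained the three-level correlation on average over all flat tori (see [14] for the present status). Rectangles have measure zero in that family and are not covered.

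In this paper we remove this obstacle and prove the criterion. Let $P_X(s)$ be the mean fraction of spacings in $[X,2X]$ that are at most $s$ mean spacings. Let the scatterer have size $\epsilon$ and scattering length $a$, and let $X\to\infty$ with $\epsilon^2X\to0$ at any rate. In this limit we show, for small $s$, that

$$
P_X(s)=\begin{cases}
O(s^{3/2}\ln^4 s), & \ln(a^2X)\text{ bounded, generic position},\\
O(s^{2}\ln^2 s), & \ln(a^2X)\text{ bounded, central position},\\
s+O(s^{3/2}), & |\ln(a^2X)|\to\infty .
\end{cases} \tag{2}
$$

Section II defines the pointlike model and the averages. Section III treats the empty rectangle, and Sec. IV proves repulsion for the pointlike scatterer. Section V compares finite and pointlike scatterers level by level. Section VI deduces (2) and states it in full, and Sec. VII concludes.

## II. FORMULATION OF THE RECTANGULAR BILLIARD WITH A POINTLIKE SCATTERER

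Let $H_0=-\Delta$ with Dirichlet conditions in a rectangle of area $4\pi$ and aspect ratio $\theta$. Let the point $\vec x_0$ have coordinates $(\xi,\zeta)\in(0,1)^2$ in units of the sides. The normalized eigenfunction $\varphi_j$ with mode numbers $m,n\ge1$ has energy and weight

$$
E_j=\frac\pi4\Big(\theta m^2+\frac{n^2}{\theta}\Big),\qquad
w_j=4\pi\varphi_j(\vec x_0)^2=4\sin^2(\pi m\xi)\sin^2(\pi n\zeta). \tag{3}
$$

Let $\kappa^2$ be a fixed multiple of $X$. Put $G=(H_0+\kappa^2)^{-1}$ and $g=G(\cdot,\vec x_0)$. A pointlike scatterer at $\vec x_0$ has the resolvent [7]

$$
G-t\,|g\rangle\langle g| \tag{4}
$$

with real $t$. The eigenvalues of (4) are $1/(\lambda+\kappa^2)$, where the levels $\lambda$ solve

$$
F(\lambda)\equiv\sum_j w_j\Big(\frac1{E_j-\lambda}-\frac1{E_j+\kappa^2}\Big)=c,\qquad c=-\frac{4\pi}{t}. \tag{5}
$$

Strong coupling means that $c$ stays bounded as $X\to\infty$.

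We use two ensembles and write $\langle\cdot\rangle$ for the average. In both, $\theta$ has a fixed continuous density $p$ with compact support in $(0,\infty)$, however narrow.

*Generic ensemble.* The position $(\xi,\zeta)$ is independent of $\theta$ and uniform on a compact subset of $(0,1)^2$ of positive area. At strong coupling we also require that, given $\theta,\xi,\zeta$, the constant $c$ has a uniformly bounded probability density. All levels are counted, and their density is $\nu=1$.

*Central ensemble.* Here $\xi=\zeta=1/2$, and only $\theta$ is averaged. We count the states that are even under both reflections of the rectangle. Their modes have $m,n$ odd, so $w_j=4$ and $\nu=1/4$.

In either case, almost surely the $E_j$ are simple and the $w_j$ are positive. Equation (5) then has exactly one root between consecutive $E_j$. The number of $E_j$ below $E$ is $\nu E+O(\sqrt E)$, so levels within a bounded distance of $X$ or $2X$ can be ignored. For any ordered spectrum $\{\lambda_n\}$ we define

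$$
P_X(s)=\frac1{\nu X}\Big\langle\#\{n:\ X\le\lambda_n\le2X,\ \lambda_{n+1}-\lambda_n\le s/\nu\}\Big\rangle . \tag{6}
$$

*Level repulsion* means that $\limsup_{X\to\infty}P_X(s)=o(s)$ as $s\to0$.

We write $A\lesssim B$ for $A\le CB$. The limit $X\to\infty$ is always taken first, with all auxiliary parameters fixed.

## III. TWO-LEVEL AND THREE-LEVEL CORRELATIONS OF THE EMPTY RECTANGLE

Put $N=\sqrt X$, consider levels below $4X$, and fix a small $\eta>0$. We call two distinct modes $(m_1,n_1)$, $(m_2,n_2)$ *separated* if

$$m_1,\ m_2,\ n_1,\ n_2,\ |m_1-m_2|,\ |n_1-n_2|\ \ge\ \eta N .$$

Otherwise the pair is *exceptional*. A triple is separated if its three pairs are. The energy of mode $i$ relative to mode 1 is

$$
t_i=\frac\pi4\Big(\theta A_i-\frac{B_i}\theta\Big),\qquad A_i=m_i^2-m_1^2,\quad B_i=n_1^2-n_i^2. \tag{7}
$$

### A. Pairs

The averaged pair correlation is elementary, and stronger results are known [11,12]. We derive the form needed below.

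Consider the pairs with $|t_2|\le r$. If $|A_2|$ is below a suitable constant depending on $r$, then $B_2$ is bounded too, and only $O_r(N)$ pairs are possible. Otherwise $B_2$ has the sign and the order of magnitude of $A_2$, and the probability that $|t_2|\le r$ is $\lesssim r/|A_2|$.

Factorizing $A_2$ shows that $0<|A_2|\le T$ has $\lesssim T\ln(2+X/T)$ solutions, and the same holds for $B_2$. The range $T/2<|A_2|\le T$ therefore contributes $\lesssim rT\ln^2(2+X/T)$ pairs on average. We sum this over dyadic $T\le\eta^{1/2}X$. For larger $|A_2|$ there are $\lesssim\eta N^4$ exceptional pairs, each of probability $\lesssim r/(\eta^{1/2}X)$. Hence

$$
\limsup_{X\to\infty}\frac1X\big\langle\#\{\text{exceptional pairs with }|t_2|\le r\}\big\rangle\lesssim r\eta^{1/3}. \tag{8}
$$

For a separated pair, $t_2$ vanishes at $\theta_0=(B_2/A_2)^{1/2}$ with slope $\pi A_2/2$. The average of a continuous, compactly supported function of $t_2$ is therefore its integral times $2p(\theta_0)/(\pi|A_2|)$, up to $o(N^{-2})$. Here $p(\theta_0)$ is read as zero if $B_2/A_2<0$.

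The sum over modes is then a Riemann sum in $x_i=m_i/N$, $y_i=n_i/N$. Its integrand is $\langle\delta(e_2-e_1)\rangle$, where

$$
e_i=\frac\pi4\Big(\theta x_i^2+\frac{y_i^2}\theta\Big),\qquad \int_0^\infty\!\!\int_0^\infty\delta(e_i-e)\,dx_i\,dy_i=1\quad(e>0). \tag{9}
$$

Letting $\eta\to0$ and using (8), we obtain, for continuous $\phi$ of compact support,

$$
\frac1X\Big\langle\sum_{j\ne k}\phi(E_j/X,\,E_k-E_j)\Big\rangle\to\nu^2\int_0^\infty\! de\int dt\;\phi(e,t). \tag{10}
$$

### B. Distribution of the ratio $A_3/A_2$

By (7), three separated levels can be close only if $A_3/A_2$ and $B_3/B_2$ agree to within $O(N^{-2})$. These are values of the same function at two independent integer vectors. The three-level problem thus reduces to a second moment.

Let $\mathcal D$ be the set of $x\in(0,\infty)^3$ with distinct coordinates, and put

$$u(x)=\frac{x_3^2-x_1^2}{x_2^2-x_1^2}.$$

This function omits the values 0 and 1 on $\mathcal D$. For $f\in C_c(\mathcal D)$ and $\psi\in C_c(\mathbb R)$ we shall prove that

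$$
S_N(u)\equiv\frac1N\sum_{m\in\mathbb Z^3}f\Big(\frac mN\Big)\psi\big(N^2[u(m)-u]\big)\ \to\ \Big(\int\psi\Big)\int f(x)\,\delta(u(x)-u)\,dx\quad\text{in }L^2(du). \tag{11}
$$

All these functions have support in a fixed compact set. It therefore suffices to prove convergence in $L^1$ and uniform integrability of $S_N^2$.

*Convergence in $L^1$.* We use the following theorem of Dani and Margulis [15] (see also [16]). Let $Q$ be a nondegenerate indefinite real ternary form that is not proportional to a rational form. Let $\mathcal O=\{x:|x|<\varrho(x/|x|)\}$ with $\varrho$ positive and continuous, and let $I$ be a bounded open interval. Then

$$
\liminf_{N\to\infty}\frac1N\#\{m\in\mathbb Z^3\cap N\mathcal O:\ Q(m)\in I\}\ \ge\ |I|\int_{\mathcal O}\delta(Q(x))\,dx .
$$

For irrational $u$ this applies to $Q_u(x)=x_3^2-x_1^2-u(x_2^2-x_1^2)$. Call the normalized count $\mathcal N_N(u)$ and the right side $\mathcal N(u)$. Take $0\notin I$, and let $J$ be a compact interval avoiding 0 and 1. Then

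$$\int_J\mathcal N_N\,du=\frac1N\sum_{m\in N\mathcal O}\big|\{u\in J:\ A_3-uA_2\in I\}\big| .$$

The terms with $|A_2|>\delta N^2$ form a Riemann sum whose limit is at most $\int_J\mathcal N$. Only $O(1)$ terms with $A_2=0$ are nonzero, because $0\notin I$.

For the remaining terms put $M=\max(|m_1|,|m_2|)\le|A_2|$. A nonzero term is $\lesssim1/|A_2|$. It requires $|A_3|\lesssim|A_2|$, which leaves $\lesssim|A_2|/M$ values of $m_3$. For given $M$ there are $\lesssim\min(M,\delta N^2/M)$ pairs $(m_1,m_2)$. These terms thus contribute

$$\lesssim N^{-1}\sum_M\min(1,\delta N^2/M^2)\lesssim\delta^{1/2}.$$

It follows that $\limsup\int_J\mathcal N_N\le\int_J\mathcal N$. The theorem and dominated convergence give $\int_J(\mathcal N-\mathcal N_N)_+\to0$. Together these imply $\mathcal N_N\to\mathcal N$ in $L^1(J)$.

Differences of sets $\mathcal O$ approximate any box in polar coordinates from inside and from outside. Also, for $m\in\mathcal D$ the value $Q_u(m)=0$ occurs for only one $u$. By approximation from above and below, we may therefore replace the indicator of $\mathcal O\times I$ by any function of $(x,q)$ in $C_c(\mathcal D\times\mathbb R)$. The choice $f(x)\psi\big(q/(x_2^2-x_1^2)\big)$ gives (11) in $L^1$.

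*Uniform integrability.* We cut the cone $Q_u=0$ into thin boxes, as is done in [16], and count pairs of points in a box directly. By a finite covering we may assume that $f$ is supported in a closed ball $\mathcal K\subset\mathcal D$. Let $\psi$ be supported in $[-r,r]$, and put

$$\Phi(u,\tau)=\#\{m\in\mathbb Z^3\cap N\mathcal K:\ |u(m)-u|\le r/N^2,\ |m_2/m_1-\tau|\le1/N\}.$$

Then $|S_N(u)|\lesssim\int\Phi\,d\tau$, with $\tau$ in a bounded range. It is enough to show, for large $H$ and uniformly in $N$, that

$$
\iint_{\Phi>H}\Phi^2\,du\,d\tau\lesssim\frac{\ln H}{H}. \tag{12}
$$

We have $m_3/m_1=\omega(u(m),m_2/m_1)$ with $\omega(u,\tau)=[1+u(\tau^2-1)]^{1/2}$. By Taylor's formula, the points counted by $\Phi$ lie in the box

$$|m_1|\lesssim N,\qquad|m_2-\tau m_1|\lesssim1,\qquad|m_3-\omega m_1-(\partial_\tau\omega)(m_2-\tau m_1)|\lesssim1/N .$$

This box contains the origin. It has volume $O(1)$, and its plane sections have area $O(N)$.

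By triangulation, $k$ integer points that are not coplanar span a volume of at least $(k-3)/6$. So if $\Phi>H$ with $H$ large, the counted points lie in a plane through the origin. There are two cases.

(a) More than half of the points lie on one line through the origin. Its primitive vector $m_0$ then has $|m_0|\lesssim N/H$, and at least $\Phi^2/4$ ordered pairs lie on this line.

(b) No such line exists. Then at least $\Phi^2/2$ ordered pairs are not parallel. The integer points of the plane form a lattice of covolume $|b_0|$, where $b_0$ is the primitive normal. Triangulation in the plane gives $|b_0|\lesssim N/H$.

A given pair $(m,m')$ is counted for a set of $(u,\tau)$ of measure $\lesssim N^{-3}$. So (12) follows if only $\lesssim N^3H^{-1}\ln H$ pairs arise in (a) and (b). In case (a) their number is

$$\lesssim\sum_{|m_0|\lesssim N/H}(N/|m_0|)^2\lesssim N^3/H.$$

In case (b) we have $m'=(m_1'/m_1)\,m+O(1)$. Hence $b=m\times m'=d\,b_0$, with $d$ a positive integer, satisfies $|b|\lesssim N$. The condition $|u(m)-u(m')|\lesssim N^{-2}$ reads

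$$A_2A_3'-A_3A_2'=\sum_{\rm cyclic}b_1(m_2m_3'+m_3m_2')=O(N^2).$$

Substituting for $m'$, we find

$$
b\cdot m=0,\qquad q_b(m)\equiv b_1m_2m_3+b_2m_3m_1+b_3m_1m_2=O(N^2). \tag{13}
$$

The restriction of $q_b$ to the plane $b^\perp$ has no critical point in $\mathcal K$. At such a point $x$, Euler's identity would give $q_b(x)=0$. The gradient would then be $-x_1x_2x_3\,(b_i/x_i^2)_i$, and it would be parallel to $b$. At least two $b_i$ are nonzero, since $b\cdot x=0$. Two coordinates of $x$ would therefore coincide, which is impossible in $\mathcal D$.

On the unit circle of $b^\perp$, the form $q_b$ is a trigonometric polynomial of degree two. By compactness, $|q_b|+|q_b'|\gtrsim|b|$ on the arc of directions that meet $\mathcal K$. So (13) confines the direction of $m$ to $O(1)$ arcs of length $\lesssim1/|b|$.

Put $W=|b_0|$, and write $m=e\,m_0$ with $m_0$ primitive, so that $e$ divides $d$. Then $m_0$ lies in $O(1)$ sectors of area $\lesssim N^2/(e^2dW)$. Two primitive vectors that are consecutive in angle span a triangle of area at least $W/2$. There are thus $\lesssim1+N^2/(e^2dW^2)$ choices of $m_0$.

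Given $m$ and $b$, the vector $m'$ is fixed up to multiples of $m_0$, which leaves $\lesssim e$ choices. The number of pairs with given $b_0$ is therefore

$$\lesssim\sum_{d\lesssim N/W}\ \sum_{e|d}e\Big(1+\frac{N^2}{e^2dW^2}\Big)\lesssim\frac{N^2}{W^2}\ln\Big(2+\frac NW\Big).$$

The sum over $b_0\in\mathbb Z^3$ with $0<W\lesssim N/H$ is $\lesssim N^3H^{-1}\ln H$. This proves (12), and with it (11).

### C. Triples

Consider the measure that puts mass $N^{-4}$ at each point $\big(m/N,\ n/N,\ N^2[u(m)-u(n)]\big)$ of $\mathcal D\times\mathcal D\times\mathbb R$. The integral over $u$ of a product of two sums $S_N$ is the integral of $f(x)\tilde f(y)\int\psi(q+q')\tilde\psi(q')\,dq'$ against this measure. Linear combinations of such functions approximate every continuous function of compact support. By (11), the measure therefore converges on all such test functions to

$$\delta(u(x)-u(y))\,dx\,dy\,dq .$$

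From (7) we have the exact relation

$$
t_3=u(m)\,t_2+\frac{\pi B_2}{4\theta}\,[u(m)-u(n)]. \tag{14}
$$

Let $\chi(x,y,\theta)$ be continuous, with compact support in $\mathcal D\times\mathcal D$ in the variables $(x,y)$, and let $\Psi\in C_c(\mathbb R^2)$. In the average of $\chi\Psi(t_2,t_3)$ we change variable from $\theta$ to $t_2$, as in Sec. III A. The error is $o(N^{-2})$ for each of the $O(N^4)$ pairs $(m,n)$ with $|u(m)-u(n)|\lesssim N^{-2}$, and zero for the others. The sum over $(m,n)$, divided by $X$, then tends to

$$
\Big(\iint\Psi\Big)\int\chi(x,y,\theta_0)\,\frac{2p(\theta_0)}{\pi|x_2^2-x_1^2|}\,\frac{4\theta_0}{\pi|y_2^2-y_1^2|}\,\delta(u(x)-u(y))\,dx\,dy .
$$

Relation (14) also holds for real mode numbers. Undoing the change of variable gives

$$
\frac1X\Big\langle\sum_{m,n\in\mathbb Z^3}\chi\Big(\frac mN,\frac nN,\theta\Big)\Psi(t_2,t_3)\Big\rangle\to\Big(\iint\Psi\Big)\Big\langle\int\chi\,\delta(e_2-e_1)\,\delta(e_3-e_1)\,dx\,dy\Big\rangle . \tag{15}
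$$

In view of (9), separated triples have exactly the Poisson correlation. In particular, for Riemann integrable $\Psi\ge0$ of compact support,

$$
\limsup_{X\to\infty}\frac1X\Big\langle\sum_{\substack{(j,k,l)\ \rm separated\\ E_j\le3X}}\Psi(E_k-E_j,E_l-E_j)\Big\rangle\le3\iint\Psi . \tag{16}
$$

The right side does not depend on $\eta$. The bound also holds in the central ensemble, whose modes are a subset.

### D. Small spacings

Let $P_X^0$ denote (6) for the empty rectangle. Equation (10) gives $\limsup P^0_X(s)\le s$.

For a lower bound, suppose that $[E,E+s/\nu]$ contains $K$ levels, $K_2$ exceptional pairs and $K_3$ separated triples. If $K\ge3$, then $\binom K3\le K_3+(K-2)K_2$. Hence, for every $K$,

$$\binom K2\le\mathbf 1_{K\ge2}+3K_2+3K_3 .$$

We average over the ensemble and over $E\in[X,2X]$. The left side tends to $s^2/2$. The first term on the right is at most $\int_0^sP_X^0+o(1)$. Using (8) and (16), and letting $\eta\to0$, we get

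$$\liminf_{X\to\infty}\int_0^sP^0_X\ge s^2/2-Cs^3.$$

On the other hand, $P_X^0(s')\le\min\{s'+o(1),P_X^0(s)\}$ for $s'\le s$. The integral is thus at most $s^2/2-[s-P_X^0(s)]^2/2+o(1)$. We conclude that

$$
s-Cs^{3/2}\le\liminf_{X\to\infty}P^0_X(s)\le\limsup_{X\to\infty}P^0_X(s)\le s. \tag{17}
$$

## IV. LEVEL REPULSION FOR A POINTLIKE SCATTERER

We now assume strong coupling and count the spacings of at most $s$ between roots of (5). The factor $\nu$ in (6) only affects constants. Let $s$ be small, and put $L=\ln(1/s)$ and $R=s^{-4}$. The constants in this section are independent of $s$ and $\eta$.

Two steps have precedents in three dimensions. A residue is compared with the slope of the regular part in [9,10], and distant levels are controlled in mean square in [10].

*Distant levels.* Let $\rho(E)=R^{-1}\sum_jw_j\mathbf 1_{[E_j,E_j+R]}(E)$. Suppose first that the position is uniform on the whole square. Then $w_j$ has mean 1, and so has $w_jw_k$ for a separated pair. In the central ensemble $\nu w_j=1$.

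Now expand $(\rho-1)^2$. By Weyl's law, (8) and (10), everything cancels up to $o(X)$ except the terms $j=k$. Thus

$$
\Big\langle\int_{X/2}^{3X}(\rho-1)^2\,dE\Big\rangle\lesssim X/R. \tag{18}
$$

Restricting the position to a subset of positive area only changes the constant.

Let $z=E+iR$ with $X-2\le E\le2X+2$, and put

$$F_\rho(z)=\int\Big(\frac1{E'-z}-\frac1{E'+\kappa^2}\Big)\rho(E')\,dE',\qquad h(E)=\int_{X/2}^{3X}\frac{\rho(E')-1}{E'-z}\,dE' .$$

Moving $E_j$ to a point $E'\in[E_j,E_j+R]$ changes $1/(E_j-z)$ by $\lesssim R/|E'-z|^2$. Hence $|F(z)-F_\rho(z)|\lesssim1+\operatorname{Im}F_\rho(z)$. Since $\int_0^T\rho\lesssim T$, we also have $F_\rho(z)=h(E)+O(1)$. With Plancherel's theorem and (18), this gives

$$
|F(E+iR)|\lesssim1+|h(E)|,\qquad\Big\langle\int|h|^2\,dE\Big\rangle\lesssim X/R. \tag{19}
$$

Let $\mathcal S$ be the set of $E\in[X-2,2X+2]$ for which $|h(E)|>1$, or for which $[E-2R,E+2R]$ contains an exceptional pair. Choose $\eta=R^{-9}$. By (8) and (19), $\langle|\mathcal S|\rangle\lesssim X/R$.

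Call a level $E_j\in[X-1,2X+1]$ *bad* if $[E_j-1,E_j]\subset\mathcal S$, and *good* otherwise. The number of bad levels is at most $\int_{\mathcal S}K\,dE$, where $K(E)$ counts the levels in $[E,E+1]$. Equation (10) gives $\langle\int K^2dE\rangle\lesssim X$ over this range. By Cauchy–Schwarz, the mean number of bad levels is $\lesssim XR^{-1/2}=s^2X$.

For a good level put $t_k=E_k-E_j$. For $|\lambda-E_j|\le1$ we then have

$$
F(\lambda)=\frac{w_j}{E_j-\lambda}+\sum_{0<|t_k|\le R}\frac{w_k}{E_k-\lambda}+F_{\rm far}(\lambda),\qquad|F_{\rm far}|+|F_{\rm far}'|\lesssim1. \tag{20}
$$

To see this, choose $E\in[E_j-1,E_j]\setminus\mathcal S$ and put $z=E+iR$, so that $|F(z)|\lesssim1$. The $k$th terms of $F_{\rm far}(\lambda)-F(z)$ and of $F_{\rm far}'(\lambda)$ are both $\lesssim w_kR/|E_k-z|^2$. These bounds sum to $\operatorname{Im}F(z)$.

*Nearby levels.* With all sums restricted to $2s<|t_k|,|t_l|\le R$, define

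$$Z_j=1+\sum_k\frac1{|t_k|},\qquad Y_j=Z_j+\sum_{k\ne l}\frac1{|t_kt_l|}.$$

Let $\sum'$ run over the levels in $[X-1,2X+1]$ for which $[E_j-R,E_j+R]$ contains no exceptional pair. This includes all good levels. The range of $\sum'$ and the numbers $Z_j,Y_j$ depend on $\theta$ alone. Equations (10) and (16) give

$$
\Big\langle{\sum_j}'Y_j\Big\rangle\lesssim L^2X,\qquad\Big\langle{\sum_j}'Z_j\,\#\{k:0<|t_k|\le2s\}\Big\rangle\lesssim sLX. \tag{21}
$$

Suppose that consecutive roots $\lambda<E_j<\lambda'$ surround a good level and that $\lambda'-\lambda\le s$. We distinguish three cases by the number of other levels within $2s$ of $E_j$.

(i) *Two or more.* By (16), the mean number of such $j$ is $\lesssim s^2X$.

(ii) *Exactly one,* say $E_k$. If $E_k>E_j$, the terms $j$ and $k$ of (20) are both positive at $\lambda$. If $E_k<E_j$, they are both negative at $\lambda'$. The other terms and $c$ add up to $O(Z_j)$, so (5) forces

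$$
w_j\lesssim sZ_j. \tag{22}
$$

(iii) *None.* On $I_j=[E_j-s,E_j+s]$ the function $\tilde F(x)=F(x)-w_j/(E_j-x)$ is smooth, and

$$0<\tilde F'\lesssim D_j\equiv1+\sum_{0<|t_k|\le R}\frac{w_k}{t_k^2}.$$

By (5),

$$\tilde F(\lambda)=c-\frac{w_j}{E_j-\lambda},\qquad\tilde F(\lambda')=c+\frac{w_j}{\lambda'-E_j}.$$

Subtracting gives $4w_j/s\lesssim sD_j$. Moreover $\tilde F=c$ at some point of $I_j$. At that point each term of $\tilde F$ must be balanced by the others, so for every $k$,

$$\frac{w_k}{|t_k|}\lesssim1+\sum_{l\ne k}\frac1{|t_l|}.$$

We divide by $|t_k|$ and sum over $k$ to get $D_j\lesssim Y_j$. This step replaces the singularity $t_k^{-2}$ by one whose integral is only logarithmic. In case (iii) we have therefore shown that

$$
w_j\lesssim s^2Y_j,\qquad c\in\tilde F(I_j),\qquad|\tilde F(I_j)|\lesssim sY_j. \tag{23}
$$

*Counting.* In the central ensemble $w_j=4$. The indicator of case (ii) is then $\lesssim sZ_j$, and that of case (iii) is $\lesssim s^2Y_j$. By (21) these cases contribute $\lesssim s^2LX$ and $\lesssim s^2L^2X$ spacings.

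In the generic ensemble put $\hat w_j=\min(s^{-2},w_j^{-1/2})$. By (3), its average over the position is $\lesssim L^2$ for every mode. By (22), the indicator of case (ii) is $\lesssim s^{1/2}Z_j\hat w_j$.

In case (iii) we first average over $c$. The interval $\tilde F(I_j)$ does not depend on $c$. By (23) the probability is

$$\lesssim\min(1,sY_j)\,\mathbf 1_{w_j\lesssim s^2Y_j}\lesssim\min\Big\{1,\ (sY_j)^{1/2}\Big(\frac{s^2Y_j}{w_j}\Big)^{1/2}\Big\}\lesssim s^{3/2}Y_j\hat w_j .$$

We average next over the position and last over $\theta$, using (21). The two cases contribute $\lesssim s^{3/2}L^3X$ and $\lesssim s^{3/2}L^4X$.

Adding the bad levels and case (i), we obtain **level repulsion for the pointlike scatterer at strong coupling**:

$$
\limsup_{X\to\infty}P_X(s)\le\begin{cases}Cs^{3/2}\ln^4(1/s)&\text{(generic ensemble)},\\ Cs^2\ln^2(1/s)&\text{(central ensemble)},\end{cases}\qquad0<s\le\tfrac12. \tag{24}
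$$

## V. DESCRIPTION OF A FINITE-SIZE SCATTERER IN TERMS OF A POINTLIKE ONE

In this section the billiard may be any bounded domain, with $\vec x_0$ at a distance of at least $d_0>0$ from the wall. We carry out the expansion of [7] in trace norm at the scale $\kappa^2\asymp X$. This is enough to resolve individual levels on average.

Let $H=H_0+V$, where $V(\vec x)=\epsilon^{-2}U((\vec x-\vec x_0)/\epsilon)$. The profile $U$ is real and supported in the disc $D$ of radius $1/2$ about the origin. Let $\Gamma$ be the operator on $L^2(D)$ with kernel $-(2\pi)^{-1}\ln|\vec y-\vec y\,'|$. We assume that

$$
\|U\|_\infty+\|(1+U\Gamma)^{-1}\|\le C_0. \tag{25}
$$

This holds for every profile with $-1\le U\le C$. Indeed, $\Gamma$ is positive on $D$ and Schur's test gives $\|\Gamma\|\le1/4$, so that $1+\Gamma^{1/2}U\Gamma^{1/2}\ge3/4$. Define

$$
T_0=(1+U\Gamma)^{-1}U,\qquad v=\langle1|T_0|1\rangle,\qquad a=\epsilon\,e^{-2\pi/v}, \tag{26}
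$$

with $a=0$ if $v=0$. The zero-energy solution $1-\Gamma T_01$ behaves at large distance as $(v/2\pi)\ln(|\vec x-\vec x_0|/a)$. So $a$ is the scattering length.

Let $(\mathcal Jf)(\vec y)=f(\vec x_0+\epsilon\vec y)$ for $\vec y\in D$, so that $V=\mathcal J^*U\mathcal J$. The resolvent identity gives

$$(H+\kappa^2)^{-1}=G-(\mathcal JG)^*\,T\,(\mathcal JG),\qquad T=(1+U\mathcal JG\mathcal J^*)^{-1}U,$$

whenever the inverse in $T$ exists.

Write $G(\vec x,\vec x')=(2\pi)^{-1}K_0(\kappa|\vec x-\vec x'|)-G_{\rm w}(\vec x,\vec x')$. For $|\vec x'-\vec x_0|\le d_0/2$, the maximum principle gives $0\le G_{\rm w}\le(2\pi)^{-1}K_0(\kappa d_0/2)$. The wall term $G_{\rm w}$ is symmetric and solves the homogeneous equation. By interior estimates, its gradient in $\vec x'$ near $\vec x_0$ is exponentially small as well.

Put $\mu=\kappa\epsilon$, which tends to zero. The expansion $K_0(r)=-\ln(r/2)-\gamma+O(r^2\ln r)$, with Euler's constant $\gamma$, yields

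$$
\mathcal JG\mathcal J^*=\Gamma+\ell\,|1\rangle\langle1|+\mathcal E,\qquad\ell=\frac{\ln(2/\mu)-\gamma}{2\pi}-G_{\rm w}(\vec x_0,\vec x_0),\qquad\|\mathcal E\|\lesssim\mu. \tag{27}
$$

Similarly $\mathcal JG=|1\rangle\langle g|+\mathcal R$, where $\|g\|\lesssim1/\kappa$. By Plancherel's theorem, the free kernel contributes

$$\lesssim\int\frac{\min(1,\epsilon^2k^2)}{(k^2+\kappa^2)^2}\,d^2k\lesssim\epsilon^2\ell$$

to the squared Hilbert–Schmidt norm of $\mathcal R$. The wall term contributes less, so $\|\mathcal R\|_{\rm HS}\lesssim\mu\ell^{1/2}/\kappa$.

We now choose the pointlike scatterer with $t=v/(1+\ell v)$. By (26) and (27), its constant in (5) is

$$
c=2\ln(\kappa a/2)+2\gamma+4\pi G_{\rm w}(\vec x_0,\vec x_0). \tag{28}
$$

Suppose that $|t|\le1$. If $\mathcal E$ is dropped, $T$ becomes

$$T_1=T_0-\ell(1-\ell t)\,T_0|1\rangle\langle1|T_0 .$$

This operator satisfies $\|T_1\|\lesssim\ell^2$ and $\langle1|T_1|1\rangle=t$. Since $\mu\ell^2\to0$, the operator $T=(1+T_1\mathcal E)^{-1}T_1$ exists, and $\|T-T_1\|\lesssim\mu\ell^4$. Collecting the terms, we obtain the trace-norm bound

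$$
\big\|(H+\kappa^2)^{-1}-\big(G-t|g\rangle\langle g|\big)\big\|_1\lesssim\mu\ell^4/\kappa^2. \tag{29}
$$

Lidskii's inequality [17] states that $\sum_n|\alpha_n-\beta_n|\le\|A-B\|_1$ for the ordered eigenvalues of Hermitian matrices $A$ and $B$. By finite-rank approximation it holds for the ordered positive eigenvalues of compact self-adjoint operators.

Let $\lambda_n$ and $\lambda_n^*$ be the ordered levels above $-\kappa^2$ for the finite and the pointlike scatterer. If either of them is at most $3X$, the $n$th resolvent eigenvalues differ by $\gtrsim X^{-2}\min(1,|\lambda_n-\lambda_n^*|)$. Summing over these $n$, we get

$$
\frac1X\sum_n\min(1,|\lambda_n-\lambda^*_n|)\lesssim\mu\ell^4\to0. \tag{30}
$$

The operator (4) differs from $G$ by $\lesssim|t|/\kappa^2$ in trace norm. In the same way, therefore,

$$
\frac1X\sum_n\min(1,|\lambda_n-E_n|)\lesssim|t|+\mu\ell^4. \tag{31}
$$

If the billiard and the scatterer share reflection symmetries, both bounds hold within the even states.

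## VI. LEVEL STATISTICS OF BILLIARDS WITH A SMALL SCATTERER OF FINITE SIZE

We return to the rectangle. For each $X$ take a profile obeying (25) with a fixed $C_0$, and a size $\epsilon$ such that $\epsilon^2X\to0$. In the central ensemble the profile is even in both coordinates. In the generic ensemble the scatterer is also dilated by an independent factor $\sigma$, uniform on $[1,1+\delta_0]$ for any fixed $\delta_0>0$. The dilation multiplies $a$ by $\sigma$.

Suppose first that $\ln(a^2X)$ is bounded. Choose $\kappa^2/X$ constant and so large that $c\ge4\pi$ in (28). Then $|t|\le1$ and $c$ is bounded. In the generic ensemble $c$ depends on $\sigma$ only through the term $2\ln\sigma$, so it has a bounded density. Hence (24) applies to the levels $\lambda_n^*$, whose spacing distribution we call $P_X^*$.

By (30), all but $o(X)$ of the levels $\lambda_n$ lie within any prescribed distance of $\lambda_n^*$. For every $\delta>0$ it follows that

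$$P_X^*(s-\delta)-o(1)\le P_X(s)\le P_X^*(s+\delta)+o(1).$$

So (24) holds for the finite scatterer.

Suppose next that $|\ln(a^2X)|\to\infty$, and take $\kappa^2=X$. Then $t\to0$ by (28). The same comparison, based on (31), transfers (17) to the finite scatterer.

A repulsive scatterer can also be treated without (25), which admits hard obstacles. Put $r^2=\epsilon/\sqrt X$ and $\Lambda=4X$. Let $\chi$ vanish for $|\vec x-\vec x_0|\le\epsilon$, equal 1 for $|\vec x-\vec x_0|\ge r$, and be linear in $\ln|\vec x-\vec x_0|$ in between.

The operator $\sum_{E_j\le\Lambda}|\chi\varphi_j\rangle\langle\chi\varphi_j|$ lies between 0 and 1, so it is an admissible trial density matrix. The energy of $\chi\varphi_j$ is $\int(E_j\chi^2+|\nabla\chi|^2)\varphi_j^2$. Moreover $\sum_{E_j\le\Lambda}\varphi_j^2\lesssim X$ everywhere. The variational principle gives

$$\frac1X\sum_n\big[(\Lambda-E_n)_+-(\Lambda-\lambda_n)_+\big]\lesssim Xr^2+\frac1{\ln(r/\epsilon)}\to0.$$

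Since $\lambda_n\ge E_n$, the left side of (31) tends to zero, and (17) transfers again.

We have proved the following statements in both ensembles, as $X\to\infty$ with $\epsilon^2X\to0$.

**(1) Inside the window.** If $\ln(a^2X)$ is bounded, then for $0<s\le1/2$

$$\limsup_{X\to\infty}P_X(s)\le\begin{cases}Cs^{3/2}\ln^4(1/s)&\text{(generic ensemble)},\\ Cs^2\ln^2(1/s)&\text{(central ensemble)}.\end{cases}$$

The constant depends only on the ensemble and on the bound for $|\ln(a^2X)|$.

**(2) Outside the window.** If $|\ln(a^2X)|\to\infty$, then

$$s-Cs^{3/2}\le\liminf_{X\to\infty}P_X(s)\le\limsup_{X\to\infty}P_X(s)\le s.$$

The same holds for every nonnegative potential, of any height, and for hard obstacles.

**(3) The condition for wave chaos.** If $\ln(a^2X)$ is unbounded, statement (2) applies along a subsequence. Level repulsion therefore occurs if and only if $\ln(a^2X)$ is bounded, that is,

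$$
\frac{4\pi}{v}=\ln(\epsilon^2X)+O(1). \tag{32}
$$

The right side tends to $-\infty$. A weakly attractive effective strength, $v\to0^-$, is thus necessary.

To compare with [4], take a weak constant potential $V$ on a region of fixed shape and area $\Omega$. Inserting $T_0=U-U\Gamma U+O(\|U\|_\infty^3)$ in (26) gives

$$
\ln a=\ln\bar r-\frac{2\pi}{V\Omega}+O(V\Omega),\qquad\ln\bar r=\frac1{\Omega^2}\iint\ln|\vec x-\vec x'|\,d\vec x\,d\vec x', \tag{33}
$$

where both integrals run over the scatterer. Condition (32) becomes $4\pi/(V\Omega)=\ln(\bar r^2X)+O(1)$. This is the prediction (1), with the basis cutoff replaced by the geometric mean distance $\bar r$ within the scatterer.

## VII. CONCLUSION

We have turned the criterion of Shigehara and Cheon into a necessary and sufficient condition for level repulsion. It holds for scatterers of any shape and profile subject to (25), whenever the wavelength is long compared with the scatterer and short compared with the billiard. The scatterer enters only through its scattering length. The proof also establishes repulsion in Šeba's two-dimensional billiard at strong coupling without assuming Poisson statistics. That assumption is replaced by the three-level correlation (15).

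Two questions remain open. First, our statements are averages over a range of aspect ratios, and for a generic scatterer also over position and size. The ranges may be arbitrarily narrow, but we do not treat one prescribed rectangle. Second, the Poisson model [5] predicts that the fraction of small spacings is of order $s^2$ at the centre and $s^2\ln^4s$ at a generic position. Our central bound agrees with this up to a logarithmic factor, whereas the generic exponent $3/2$ is probably not optimal.
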